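\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Extrapolation of compactness: an elementary proof]{An elementary proof of the extrapolation of compactness on weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a linear operator obeys weighted $L^{p_1}$ bounds for the whole Muckenhoupt class $A_{p_1/\lambda}$ and is compact for one weight of this class. By a theorem of Hyt\"onen and Lappas, it is then compact on $L^p(w)$ whenever $\lambda<p<\infty$ and $w\in A_{p/\lambda}$. We give a short real-variable proof that quotes only Muckenhoupt's maximal theorem and the reverse H\"older inequality. The operator is approximated by finite rank operators at the single exponent $p_1$, uniformly in the weight, and the Rubio de Francia algorithm carries the approximation to all other exponents. Neither interpolation of compactness nor interpolation between different exponents is needed. The argument also applies to sublinear operators, and it adapts to off-diagonal and limited range estimates.
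\end{abstract}

\maketitle

\section{Introduction}

A {\em weight} is an almost everywhere positive, locally integrable function $w$ on $\R^d$, and $L^p(w)$ is the Lebesgue space of the measure $w\ud x$. We write $\ave{f}_Q$ for the mean of $f$ over a cube $Q$, and $r':=r/(r-1)$. The weights that concern us are those of Muckenhoupt \cite{Muck}:

\begin{definition}
For $1<r<\infty$, the class $A_r$ consists of the weights $w$ with
\begin{equation*}
  [w]_{A_r}:=\sup_Q\ave{w}_Q\ave{w^{1-r'}}_Q^{r-1}<\infty.
\end{equation*}
\end{definition}

Rubio de Francia discovered that a weighted inequality for one of these classes implies the corresponding inequality for each of the others:

\begin{theorem}[\cite{RdF}]\label{thm:RdF}
Let $1\leq\lambda<p_1<\infty$. Assume that a linear operator $T$ is defined on all the spaces $L^{p_1}(v)$ with $v\in A_{p_1/\lambda}$, and that
\begin{equation*}
  \Norm{Tf}{L^{p_1}(v)}\leq\phi([v]_{A_{p_1/\lambda}})\Norm{f}{L^{p_1}(v)}
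\end{equation*}
for an increasing function $\phi$. Then $T$ is bounded on $L^p(w)$ whenever $\lambda<p<\infty$ and $w\in A_{p/\lambda}$.
\end{theorem}

Our aim is a simple proof of its counterpart for compact operators, which is due to Hyt\"onen--Lappas:

\begin{theorem}[\cite{HL}, Theorem 1.3]\label{thm:main}
Let $T$ be as in Theorem \ref{thm:RdF}. If $T$ is compact on $L^{p_1}(w_1)$ for {\bf one} weight $w_1\in A_{p_1/\lambda}$, then it is compact on $L^p(w)$ for {\bf every} $p\in(\lambda,\infty)$ and {\bf every} $w\in A_{p/\lambda}$.
\end{theorem}

The proof in \cite{HL} first applies Theorem \ref{thm:RdF}. It then constructs a third exponent and a third weight that exhibit $L^p(w)$ as a complex interpolation space, and concludes by the Cwikel--Kalton theorem \cite{CK} on interpolation of compact operators. Liu--Wu--Yang \cite{LWY} use a theorem of Cwikel \cite{Cw} for the last step, and Cao--Olivo--Yabuta \cite{COY} prove a multilinear substitute for it through a weighted Fr\'echet--Kolmogorov criterion. Lorist--Nieraeth \cite{LN} shorten the construction of the weight by passing through the unweighted $L^2$, and take the interpolation of compactness from Cobos--K\"uhn--Schonbek \cite{CKS}.

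All these proofs extrapolate first and interpolate afterwards. We reverse the order. Let $E_n$ be the finite rank dyadic averaging operators, and measure the error $T-E_nT$ in the operator norm. We show that its smallness travels along the chain
\begin{equation*}
  L^{p_1}(w_1)\ \longrightarrow\ L^{p_1}(\R^d)\ \longrightarrow\
  \big\{L^{p_1}(v):[v]_{A_{p_1/\lambda}}\leq K\big\}\ \longrightarrow\ L^p(w).
\end{equation*}
The last arrow is just the usual proof of Theorem \ref{thm:RdF}, which is needed in any case to know that $T$ is bounded. Thus the change of exponent costs nothing extra. The first two arrows keep the exponent fixed, and there it suffices to cut a function into two pieces. Interpolation spaces, the theorems on their compact operators, the three lines theorem and the auxiliary exponent all disappear. We quote only the two classical facts in Theorem \ref{thm:classical}, on which the earlier proofs also rest, and we obtain Theorem \ref{thm:RdF} on the way.

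The separate ingredients are known; our contribution is their arrangement. Interpolating the error of a finite rank approximation is an idea of Krasnosel'ski\u{\i} \cite{Kr} and Calder\'on \cite[Section 10.4]{Cal}, and it is noted in \cite{HL} that Calder\'on's result could replace \cite{CK}. The stop at an unweighted space is as in \cite{LN}. Two recent papers are closest to this one. Mar\'in \cite{Marin} uses dyadic averages to turn interpolation theorems for operator norms into ones for essential norms, and goes from $L^p$ to $L^p(w)$ with the help of $L^p(w^{1+\eps})$, as we do in the second arrow. Cao \cite[Section 4]{Cao} obtains compactness on Banach function spaces by means of an extrapolation theorem for boundedness, in the spirit of the third arrow, but he takes the weighted Lebesgue case from \cite{COY} as an input.

Section \ref{sec:ext} states two extensions of Theorem \ref{thm:main}. In Section \ref{sec:main} we derive Theorem \ref{thm:main} from three propositions, which are proved in Section \ref{sec:prop}; these two sections contain the entire proof. The changes needed for the extensions are given in Section \ref{sec:extproof}.

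\subsection*{Notation}
We write $Mf(x):=\sup_{Q\ni x}\ave{\abs{f}}_Q$ for the maximal function, $M^k$ for the iterates of $M$ (with $M^0$ the identity), and $\one$ for the constant weight. The operator in Theorem \ref{thm:RdF} is a single linear map on
\begin{equation*}
  \mathcal D:=\bigcup_{v\in A_{p_1/\lambda}}L^{p_1}(v).
\end{equation*}
This is a vector space, because the minimum of two $A_r$ weights is in $A_r$. We shall see that it contains all the spaces $L^p(w)$ under discussion.

\section{Extensions to sublinear operators and to off-diagonal and limited range estimates}\label{sec:ext}

Liu--Wu--Yang \cite[end of Section 2]{LWY} raised the problem of extending Theorem \ref{thm:main} to sublinear operators. Our proof does this almost without change. Here ``compact'' means that bounded sets have relatively compact images.

\begin{theorem}\label{thm:sub}
Theorem \ref{thm:main} remains true if the linearity of $T$ is weakened to
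\begin{equation*}
  T(cf)=c\,Tf,\qquad\abs{Tf-Tg}\leq\abs{T(f-g)}\qquad(c\geq0,\ f,g\in\mathcal D).
\end{equation*}
\end{theorem}

Hyt\"onen--Lappas also gave compact versions of the off-diagonal theorem of Harboure--Mac\'ias--Segovia \cite{HMS} and of the limited range theorem of Auscher--Martell \cite{AM}. To treat both at once, put
\begin{equation*}
  [w]_{\alpha,\beta}:=\sup_Q\ave{w^{1/\alpha}}_Q^{\alpha}\ave{w^{-1/\beta}}_Q^{\beta}.
\end{equation*}

\begin{theorem}[cf.\ \cite{HL}, Theorems 2.3 and 2.4]\label{thm:gen}
Let $1<p_1\leq q_1<\infty$, $0<\alpha_1\leq1/q_1$ and $0<\beta_1\leq1/p_1'$. Assume that a linear operator $T$ maps $L^{p_1}(v^{p_1})$ to $L^{q_1}(v^{q_1})$ whenever $[v]_{\alpha_1,\beta_1}<\infty$, with norm at most an increasing function of $[v]_{\alpha_1,\beta_1}$, and that it does so compactly for one such $v$. For $-\alpha_1<\tau<\beta_1$, let
\begin{equation*}
  \frac1p=\frac1{p_1}+\tau,\qquad\frac1q=\frac1{q_1}+\tau,\qquad\alpha=\alpha_1+\tau,\qquad\beta=\beta_1-\tau.
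\end{equation*}
Then $T:L^p(w^p)\to L^q(w^q)$ is compact whenever $[w]_{\alpha,\beta}<\infty$.
\end{theorem}

\begin{remark}
The off-diagonal class $A_{p,q}$ corresponds to $\alpha=1/q$ and $\beta=1/p'$. The limited range condition $w^p\in A_{p/p_-}\cap RH_{(p_+/p)'}$, in the notation of \cite{HL}, corresponds to $q=p$, $\alpha=1/p-1/p_+$ and $\beta=1/p_--1/p$. In that case \cite{HL} also admits the initial exponents $p_1=p_\pm$; these are covered in Remark \ref{rem:end}.
\end{remark}

\section{Auxiliary results; proof of Theorem \ref{thm:main}}\label{sec:main}

In this section and the next we fix $1\leq\lambda<p_1<\infty$ and abbreviate
\begin{equation*}
  r:=p_1/\lambda,\qquad[v]:=[v]_{A_r},\qquad\Norm{S}{v}:=\Norm{S}{L^{p_1}(v)\to L^{p_1}(v)}.
\end{equation*}
The letter $S$ stands for any linear map on $\mathcal D$ with $\Norm{S}{v}<\infty$ for all $v\in A_r$.

The first proposition is Theorem \ref{thm:RdF} in a quantitative form (cf.\ \cite{DGPP}). What matters for us is that $K$ does not depend on $S$.

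\begin{proposition}\label{prop:RdF}
Let $\lambda<p<\infty$ and $w\in A_{p/\lambda}$. Then $L^p(w)\subset\mathcal D$, and there is $K<\infty$ such that every $S$ satisfies
\begin{equation*}
  \Norm{S}{L^p(w)\to L^p(w)}\leq4\sup_{[v]\leq K}\Norm{S}{v}.
\end{equation*}
\end{proposition}

The second is, up to a factor $2$, the elementary case of the Stein--Weiss inequality \cite{SW} in which the exponent does not move.

\begin{proposition}\label{prop:cut}
If $v,v_0,v_1\in A_r$ and $v=v_0^{1-\theta}v_1^\theta$ with $0<\theta<1$, then
\begin{equation*}
  \Norm{S}{v}\leq2\Norm{S}{v_0}^{1-\theta}\Norm{S}{v_1}^{\theta}.
\end{equation*}
\end{proposition}

The third is a standard fact about the powers of a single weight.

\begin{proposition}\label{prop:pow}
For each $K\geq 1$ there are $\eps>0$ and $L<\infty$ such that $[v]\leq K$ implies $[v^{1+\eps}]\leq L$ and $[v^{-\eps}]\leq L$.
\end{proposition}

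All three are proved in Section \ref{sec:prop}. To bring in compactness, let
\begin{equation*}
  E_nf:=\sum_Q\ave{f}_Q1_Q,
\end{equation*}
where $Q$ runs over the finitely many dyadic cubes of side $2^{-n}$ in $[-2^n,2^n)^d$.

\begin{lemma}\label{lem:En}
If $v\in A_r$, then $\Norm{E_n}{v}\leq[v]^{1/p_1}$, and $E_nf\to f$ in $L^{p_1}(v)$, uniformly for $f$ in any relatively compact subset of this space.
\end{lemma}

\begin{proof}
By the inequalities of Jensen and H\"older,
\begin{equation*}
  \ave{\abs{f}}_Q^{p_1}\leq\ave{\abs{f}^\lambda}_Q^{r}\leq\ave{\abs{f}^{p_1}v}_Q\ave{v^{1-r'}}_Q^{r-1}.
\end{equation*}
Multiplying by $\int_Qv$ and summing over $Q$ gives the norm bound. If $f$ is continuous with compact support, then $E_nf\to f$ uniformly, with supports in a fixed ball, and hence in $L^{p_1}(v)$. For each $\delta>0$, a relatively compact set lies within distance $\delta$ of finitely many such functions. Since the $E_n$ are uniformly bounded, the second claim follows.
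\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_n:=T-E_nT$ and $\psi(t):=(1+t^{1/p_1})\phi(t)$. By Lemma \ref{lem:En}, the two hypotheses on $T$ give
\begin{equation*}
  \Norm{S_n}{v}\leq\psi([v])\quad\text{for all }v\in A_r,\qquad\Norm{S_n}{w_1}\to0.
\end{equation*}
Given $p$ and $w$, take $K\geq[w_1]$ as in Proposition \ref{prop:RdF}, and then $\eps$ and $L$ as in Proposition \ref{prop:pow}. With $\theta:=\eps/(1+\eps)$ we have
\begin{equation*}
  \one=(w_1^{-\eps})^{1-\theta}w_1^\theta,\qquad v=(v^{1+\eps})^{1-\theta}\one^\theta.
\end{equation*}
Hence Proposition \ref{prop:cut} shows, with $C:=2\psi(L)^{1-\theta}$, that
\begin{equation}\label{eq:two}
  \Norm{S_n}{\one}\leq C\Norm{S_n}{w_1}^\theta,\qquad\sup_{[v]\leq K}\Norm{S_n}{v}\leq C\Norm{S_n}{\one}^\theta.
\end{equation}
By Proposition \ref{prop:RdF}, $T$ is bounded on $L^p(w)$ and
\begin{equation}\label{eq:final}
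  \Norm{T-E_nT}{L^p(w)\to L^p(w)}\leq4C^{1+\theta}\Norm{S_n}{w_1}^{\theta^2}\longrightarrow0.
\end{equation}
Thus, on $L^p(w)$, the operator $T$ is a norm limit of bounded operators of finite rank, and so it is compact.
\end{proof}

\section{The proofs of Propositions \ref{prop:RdF}, \ref{prop:cut} and \ref{prop:pow}}\label{sec:prop}

Here are the two results that we take from the literature; see also \cite[Theorems 7.1.9 and 7.2.2]{Gra}.

\begin{theorem}[\cite{Muck,CF}]\label{thm:classical}
Let $1<s<\infty$ and $K\geq1$. There are $C<\infty$ and $\eps_0>0$, depending only on $d,s,K$, such that for every weight with $[w]_{A_s}\leq K$:
\begin{enumerate}
  \item\label{it:M} $M$ is bounded on $L^s(w)$, with norm at most $C$;
  \item\label{it:RH} $\ave{w^{1+\eps}}_Q^{1/(1+\eps)}\leq C\ave{w}_Q$ for all cubes $Q$ and all $0<\eps\leq\eps_0$.
\end{enumerate}
\end{theorem}

We apply both statements also to the dual weight, for which the definition gives $[w^{1-s'}]_{A_{s'}}=[w]_{A_s}^{s'-1}$.

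\begin{proof}[Proof of Proposition \ref{prop:RdF}]
We use the Rubio de Francia algorithm in the manner of Cruz-Uribe--Martell--P\'erez \cite{CMP}. Let $s:=p/\lambda$, and let $B$ bound the norm of $M$ on both $X:=L^s(w)$ and its dual $X':=L^{s'}(w^{1-s'})$. If $h\geq0$ has norm one in either space, then
\begin{equation*}
  Rh:=\sum_{k=0}^\infty\frac{M^kh}{(2B)^k}
\end{equation*}
is positive, has norm at most $2$ in the same space, and satisfies $h\leq Rh$ and $M(Rh)\leq2B\,Rh$.

Let $\Norm{f}{L^p(w)}=1$, and let $g\geq0$ with $\Norm{g}{X'}=1$. Put
\begin{equation*}
  a:=R(\abs{f}^\lambda),\qquad b:=Rg,\qquad v:=a^{1-r}b.
\end{equation*}
On a cube $Q$ we have $a\geq\ave{a}_Q/(2B)$ and $b\geq\ave{b}_Q/(2B)$. Therefore
\begin{equation*}
  [v]=\sup_Q\ave{a^{1-r}b}_Q\ave{ab^{1-r'}}_Q^{r-1}\leq(2B)^r=:K.
\end{equation*}
Since $\abs{f}^{p_1}\leq a^r$, we have $\int\abs{f}^{p_1}v\leq\int ab\leq4$, and in particular $f\in\mathcal D$. Since $g\leq b=v^{1/r}(ab)^{1/r'}$, H\"older's inequality gives
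\begin{equation*}
  \int\abs{Sf}^\lambda g\leq\Big(\int\abs{Sf}^{p_1}v\Big)^{1/r}\Big(\int ab\Big)^{1/r'}\leq4\Norm{S}{v}^\lambda.
\end{equation*}
The supremum of the left side over $g$ is $\Norm{Sf}{L^p(w)}^\lambda$, and $4^{1/\lambda}\leq4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
This is the classical real-variable argument; cf.\ \cite[Section 5.4]{BL}. Fix $f\in L^{p_1}(v)$ and numbers $N_j>\Norm{S}{v_j}^{p_1}$. For $t>0$, let
\begin{equation*}
  f_0:=f1_{\{N_0v_0\leq tN_1v_1\}},\qquad f_1:=f-f_0.
\end{equation*}
Then $f_j\in L^{p_1}(v_j)$, because $v_j/v$ is bounded where $f_j\neq0$, and
\begin{equation*}
\begin{split}
  \int\abs{Sf}^{p_1}\min(v_0,tv_1)
  &\leq2^{p_1}\Big(\int\abs{Sf_0}^{p_1}v_0+t\int\abs{Sf_1}^{p_1}v_1\Big)\\
  &\leq2^{p_1}\int\abs{f}^{p_1}\min(N_0v_0,tN_1v_1).
\end{split}
\end{equation*}
Integrate the two ends in $t$, using
\begin{equation*}
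  \theta(1-\theta)\int_0^\infty\min(x,ty)\frac{\ud t}{t^{1+\theta}}=x^{1-\theta}y^\theta\qquad(x,y>0).
\end{equation*}
The result is $\int\abs{Sf}^{p_1}v\leq2^{p_1}N_0^{1-\theta}N_1^\theta\int\abs{f}^{p_1}v$. Now let $N_j\downarrow\Norm{S}{v_j}^{p_1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pow}]
Theorem \ref{thm:classical}\eqref{it:RH}, applied to $v$ and to $v^{1-r'}$, gives $[v^{1+\eps}]\leq(C^rK)^{1+\eps}$ for all $0<\eps\leq\eps_0$, with $C$ and $\eps_0$ depending only on $d,r,K$. If also $\eps\leq\min(r-1,r'-1)$, then Jensen's inequality gives
\begin{equation*}
  \ave{v^{-\eps}}_Q\ave{v^{\eps(r'-1)}}_Q^{r-1}\leq\ave{v^{1-r'}}_Q^{\eps(r-1)}\ave{v}_Q^{\eps}\leq K^\eps.\qedhere
\end{equation*}
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{The proofs of Theorems \ref{thm:sub} and \ref{thm:gen}}\label{sec:extproof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
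Read each operator norm as the best constant in $\|Sf\|\leq N\|f\|$. By homogeneity and Lemma \ref{lem:En}, we still have $\Norm{S_n}{w_1}\to0$. The proof of Proposition \ref{prop:RdF} does not use linearity. In the proof of Proposition \ref{prop:cut}, replace $Sf=Sf_0+Sf_1$ by
\begin{equation*}
  S_nf=(I-E_n)(Tf-Tf_1)+S_nf_1,
\end{equation*}
a familiar device of nonlinear interpolation (see, e.g., \cite{Tartar}). Since $\abs{Tf-Tf_1}\leq\abs{Tf_0}$, the first term has norm at most $\psi([v_0])\Norm{f_0}{L^{p_1}(v_0)}$ in $L^{p_1}(v_0)$. Taking $N_0>\psi([v_0])^{p_1}$, we obtain
\begin{equation*}
  \Norm{S_n}{v}\leq2\psi([v_0])^{1-\theta}\Norm{S_n}{v_1}^\theta,
\end{equation*}
which is all that \eqref{eq:two} requires. By \eqref{eq:final}, the image under $T$ of any ball of $L^p(w)$ is arbitrarily close to bounded subsets of finite dimensional spaces. Hence it is totally bounded.
\end{proof}

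\begin{proof}[Proof of Theorem \ref{thm:gen}]
Now let $[v]:=[v]_{\alpha_1,\beta_1}$, let $\Norm{S}{v}$ be the norm from $L^{p_1}(v^{p_1})$ to $L^{q_1}(v^{q_1})$, and put $\gamma:=\alpha_1+\beta_1=\alpha+\beta$. The proof of Theorem \ref{thm:main} applies as soon as its four ingredients are available in this setting.

{\em Lemma \ref{lem:En}} is needed on the target space $L^{q_1}(v^{q_1})$. It applies there with $\lambda=1$, since $\alpha_1\leq1/q_1$ and $\beta_1\leq1/q_1'$ give $[v^{q_1}]_{A_{q_1}}^{1/q_1}\leq[v]$ by Jensen's inequality.

{\em Proposition \ref{prop:pow}} carries over because $[v]=[v^{1/\alpha_1}]_{A_{\gamma/\alpha_1}}^{\alpha_1}$.

{\em Proposition \ref{prop:cut}.} With $N_j>\Norm{S}{v_j}$, the same splitting gives
\begin{equation*}
  \Norm{Sf\cdot\min(v_0,tv_1)}{L^{q_1}}\leq2\Norm{f\cdot\min(N_0v_0,tN_1v_1)}{L^{p_1}}.
\end{equation*}
Multiply by $t^{-\theta}$ and take norms in $L^{q_1}(\mathrm{d}t/t)$, where $t^{-\theta}\min(x,ty)$ has norm $c\,x^{1-\theta}y^\theta$ with $c=c(\theta,q_1)\in(0,\infty)$. Fubini's theorem on the left, and Minkowski's integral inequality on the right (recall that $p_1\leq q_1$), give the claim.

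{\em Proposition \ref{prop:RdF}} holds with another constant in place of $4$ (cf.\ \cite{Duo}). To see this, let $s:=\gamma/\alpha$, and define $B$ and $R$ as before for the weight $w^{1/\alpha}\in A_s$, whose dual weight is $w^{-1/\beta}$. Given $\Norm{fw}{L^p}=\Norm{g/w}{L^{q'}}=1$, put
\begin{equation*}
  a:=R\big((\abs{fw}^pw^{-1/\alpha})^{1/s}\big),\qquad
  b:=R\big((\abs{g/w}^{q'}w^{1/\beta})^{1/s'}\big),
\end{equation*}
and $v:=a^{-\beta_1}b^{\alpha_1}$. The lower bounds for $a$ and $b$ on cubes give $[v]\leq(2B)^\gamma$. The functions $F:=a^sw^{1/\alpha}\geq\abs{fw}^p$ and $G:=b^{s'}w^{-1/\beta}\geq\abs{g/w}^{q'}$ have integrals at most $2^s$ and $2^{s'}$. With $\mu:=\alpha\beta_1/\gamma$ and $\nu:=\alpha_1\beta/\gamma$, we have $v=wF^{-\mu}G^\nu$, and so
\begin{equation*}
  \abs{f}v\leq F^{1/p-\mu}G^{\nu},\qquad\abs{g}/v\leq F^{\mu}G^{1/q'-\nu}.
\end{equation*}
All four exponents are nonnegative, since $\mu\leq\alpha\leq1/p$ and $\nu\leq\beta\leq1/q'$. As $\mu-\nu=\tau$, they add up to $1/p_1$ in the first product and to $1/q_1'$ in the second. H\"older's inequality therefore yields $f\in L^{p_1}(v^{p_1})$ and
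\begin{equation*}
  \int\abs{Sf}\abs{g}\leq\Norm{S}{v}\Norm{fv}{L^{p_1}}\Norm{g/v}{L^{q_1'}}\leq2^{s/p+s'/q'}\Norm{S}{v}.
\end{equation*}
It remains to take the supremum over $g$.
\end{proof}

\begin{remark}\label{rem:end}
In the limited range setting, suppose that $p_1=q_1$ is one of the endpoints $1\leq p_-<p_+<\infty$, and that $T$ is compact on $L^{p_1}(W)$ with $W\in A_{p_1/p_-}\cap RH_{(p_+/p_1)'}$. This case reduces to Theorem \ref{thm:gen} by the Riesz--Thorin theorem, which we use nowhere else.

One of $\alpha_1,\beta_1$ is now zero, and the corresponding factor in $[v]$ is an essential supremum. The above proofs of Lemma \ref{lem:En} and Proposition \ref{prop:RdF} remain valid with this convention. Hence $\Norm{S_n}{L^{p_1}(W)\to L^{p_1}(W)}\to0$, while $T$ and the $S_n$ satisfy the boundedness hypothesis of Theorem \ref{thm:gen} at every exponent in $(p_-,p_+)$, uniformly in $n$. The Muckenhoupt and reverse H\"older conditions are open \cite{CF,Geh}, so $W\in A_{p_2/p_-}\cap RH_{(p_+/p_2)'}$ for all $p_2\in(p_-,p_+)$ near $p_1$. Fix such a $p_2$, and take $p_3$ strictly between $p_1$ and $p_2$. The Riesz--Thorin theorem for the measure $W\ud x$ shows that $S_n\to0$ in the operator norm on $L^{p_3}(W)$. Thus $T$ is compact there, and Theorem \ref{thm:gen} applies with $p_3$ as the initial exponent.
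\end{remark}

\end{document}
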